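\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,left=2cm,right=2cm,top=1in,bottom=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\Ent}{Ent}

\title{Independent Sets in Uncrowded Hypergraphs by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for fixed $r$, an uncrowded $(r+1)$-uniform hypergraph $H$ on $n$ vertices with average degree $d\to\infty$ has
\[
  \alpha(H)\geq (1-o(1))\,r^{-1/r}\left(\frac{\log d}{d}\right)^{1/r}n .
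\]
The proof estimates the independence polynomial twice. An induction bounds it from below in terms of $d$, and the chain rule for entropy bounds it from above in terms of the mean size of an independent set. There is no nibble, weight process, concentration estimate or reduction to maximum degree. Cycles of length four play no role, so the bound holds for all linear triangle-free uniform hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
A set of vertices of a hypergraph $H$ is \emphd{independent} if it contains no edge, and $\alpha(H)$ denotes the maximum size of such a set. Sharpening a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, Shearer~\cite{She83} showed that $\alpha(G)\geq(1-o(1))n\log d/d$ when $G$ is an $n$-vertex triangle-free graph of average degree $d$.

For hypergraphs, the corresponding hypothesis concerns Berge cycles. A hypergraph contains a \emphd{Berge cycle} $C_k$ if one can choose $k$ distinct edges $e_1,\dots,e_k$ and $k$ distinct vertices, one from each of $e_1\cap e_2,\dots,e_{k-1}\cap e_k,e_k\cap e_1$. It is \emphd{locally sparse} if it contains neither $C_2$ nor $C_3$, and \emphd{uncrowded} if it also contains no $C_4$. Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS82} found independent sets of order $(\log d/d)^{1/r}n$ in uncrowded $(r+1)$-uniform hypergraphs. The leading constant $r^{-1/r}$, which the random greedy algorithm attains on regular hypergraphs of large girth~\cite{NV21}, was established for uncrowded hypergraphs by Yu and Zhang~\cite[Theorem~1.1]{YZ26b} and, independently, by Dhawan, Methuku and Vo~\cite{DMV26a}.

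We reprove their theorem under a weaker hypothesis.

\begin{theo}\label{thm:main}
Given an integer $r\geq1$ and a real $\eta>0$, there is $d_*=d_*(r,\eta)$ such that every locally sparse $(r+1)$-uniform hypergraph $H$ with $n$ vertices and average degree $d\geq d_*$ has
\[
  \alpha(H)\geq(1-\eta)\,r^{-1/r}\left(\frac{\log d}{d}\right)^{1/r}n .
\]
In particular, this holds when $H$ is uncrowded.
\end{theo}

The proof is self-contained apart from Jensen's inequality and the basic properties of Shannon entropy.

\subsection{Basic definitions and notation}
Hypergraphs are finite, and their edges have at least two vertices. Logarithms are natural. For $H=(V,E)$ and $S\subseteq V$, we obtain $H-S$ by removing $S$ and all edges that meet $S$. The \emphd{neighborhood} $N(v)$ consists of the vertices other than $v$ that share an edge with $v$.

If $H$ is locally sparse, then every vertex $v$ has the following two properties.
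\begin{enumerate}
  \item[(P1)] The sets $e\setminus\{v\}$, for $e\ni v$, are pairwise disjoint.
  \item[(P2)] An edge that avoids $v$ has at most one vertex in $N(v)$.
\end{enumerate}
Indeed, a failure of (P1) is a $C_2$. An edge violating (P2) forms a $C_2$ with one edge through $v$, or a $C_3$ with two of them.

For $\lambda>0$, the \emphd{independence polynomial} of $H$ is $Z_H\defeq\sum_J\lambda^{|J|}$, summed over all independent sets $J$, including $\varnothing$. The \emphd{hard-core model} is the random independent set $I$ with $\P(I=J)=\lambda^{|J|}/Z_H$. We write
\[
  \rho_v\defeq\P(v\in I),\qquad
  \rho\defeq\frac{\E|I|}{|V|},\qquad
  B_v\defeq\bigl|\{e\in E: v\in e,\ e\setminus\{v\}\subseteq I\}\bigr| .
\]
Thus $B_v$ counts the edges that \emphd{block} $v$, and $\alpha(H)\geq\rho|V|$. Adding $v$ is a bijection from the independent sets that neither contain nor block $v$ to those that contain $v$. Hence
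\begin{equation}\label{eq:q}
  q_v\defeq\P(v\notin I,\ B_v=0)=\rho_v/\lambda>0 .
\end{equation}

\subsection{Proof overview}
Take $\lambda$ to be a small constant, and put $x=(\log d/(rd))^{1/r}$.

\emph{Lower bound.} We give the vertices weights that maximize an entropy term minus the total weight of the edges. At the maximum, the cost of deleting vertices has an exact formula, and induction shows that $\log Z_H$ is at least the maximum value. Comparing with the constant weight $x$ gives, to leading order,
\[
  \frac1n\log Z_H\gtrsim\frac r{r+1}\,x\log\frac1x .
\]

\emph{Upper bound.} We reveal the vertices of the hard-core model at random times $t\in[0,1]$. A vertex that is already blocked contributes no entropy, and the probability that $v$ is still unblocked at time $t$ is at most roughly $q_v^{\,t^r}$. Since $\int_0^1(1-t^r)\,dt=r/(r+1)$, this gives
\[
  \frac1n\log Z_H\lesssim\frac r{r+1}\,\rho\log\frac1\rho .
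\]
The two factors $r/(r+1)$ cancel, leaving $\rho\gtrsim x$.

\subsection{Relation to prior work}
The proofs in~\cite{YZ26b,DMV26a} run a nibble, track the degrees for every edge size, and pass from maximum to average degree by cleaning or by the transfer principle of~\cite{YZ26a}. The simplest earlier proofs that we know are those of Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY26} and of Yu and Zhang~\cite{YZ26c}. They process the vertices in order, updating martingale weights subject to a threshold. The loss at the threshold is controlled by a second-moment estimate, which uses the absence of $C_4$. The average-degree statement is then deduced from a bound for each individual vertex.

The present argument needs none of these steps. It depends on the degrees only through $|E|$, and on the cycles only through (P1) and (P2). For $r\geq2$, the earlier bounds we know for locally sparse hypergraphs, such as those in~\cite{VW26,DMV26b,YZ26c}, have smaller constants.

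Several ingredients are borrowed. Lemma~\ref{lem:lower} is a hypergraph counterpart of the bound of Buys, van den Heuvel and Kang~\cite{BHK25}, who applied Shearer's induction to the independence polynomial of a triangle-free graph; see also Davies~\cite{Dav26}. Martinsson and Steiner~\cite{MS25} showed the value of allowing vertex weights in such inductions. Our functional is of the standard mean-field type (compare~\cite{JPPS26}). We recall the idea of maximizing it, in order to control vertex deletions in graphs, from~\cite{OAI26}. The conditioning in Lemma~\ref{lem:block} goes back to Shearer~\cite{She95} and Alon~\cite{Alo96}. It was developed for the hard-core model by Davies, Jenssen, Perkins and Roberts~\cite{DJPR18}, and for hypergraphs by Verstraete and Wilson~\cite{VW26}. The chain rule in a random order is due to Radhakrishnan~\cite{Rad97}, and we use it with continuous labels, as do Linial and Luria~\cite{LL13}. What we believe to be new is the hypergraph form of Lemma~\ref{lem:lower}, the upper bound in Lemma~\ref{lem:upper}, and the observation that the two match.

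\subsection{Structure of the paper}
Section~\ref{sec:lemmas} proves the two bounds on $Z_H$, and Section~\ref{sec:proof} compares them. Section~\ref{sec:remarks} contains a consequence of the proof and a question.

\section{Auxiliary lemmas}\label{sec:lemmas}

Fix $0<\lambda<1$ for this section. Given a hypergraph $H=(V,E)$ and weights $w\in[0,1]^V$, put $w_S\defeq\prod_{u\in S}w_u$ for $S\subseteq V$, and define
\[
  F_H(w)\defeq\sum_{u\in V}w_u\log\frac{\lambda}{w_u}-\sum_{e\in E}w_e ,
\]
where a vertex of weight $0$ contributes $0$. For a hypergraph on a subset of $V$, we restrict $w$ without changing the notation. The first lemma does not assume uniformity.

\begin{lemma}\label{lem:lower}
If $H=(V,E)$ is locally sparse, then $\log Z_H\geq F_H(w)$ for all $w\in[0,1]^V$.
\end{lemma}

\begin{proof}
We use induction on $|V|$; both sides vanish if $V=\varnothing$. By compactness we may assume that $w$ maximizes $F_H$. For $u\in V$, let $L_u\defeq\sum_{e\ni u}w_{e\setminus\{u\}}$, which does not depend on $w_u$. The terms of $F_H$ involving $w_u$ add up to $w_u(\log(\lambda/w_u)-L_u)$. This function of $w_u$ is strictly concave and has a stationary point in $(0,1)$, so $w_u$ is that point:
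\begin{equation}\label{eq:stationary}
  w_u=\lambda\exp(-1-L_u),
  \qquad\text{and hence}\qquad
  w_u\log\frac{\lambda}{w_u}=w_u+\sum_{e\ni u}w_e .
\end{equation}
Summing the second identity over a set $S\subseteq V$ gives
\begin{equation}\label{eq:delete}
  F_H(w)-F_{H-S}(w)=\sum_{u\in S}w_u+\sum_{e:\,e\cap S\neq\varnothing}\bigl(|e\cap S|-1\bigr)w_e .
\end{equation}

Fix any vertex $v$, and let $U\defeq\{u:\{u,v\}\in E\}$ and $S\defeq U\cup\{v\}$. Form $H'$ from $H-S$ by adding the edge $e\setminus\{v\}$ for each $e\ni v$ with $|e|\geq3$. The added edges avoid $S$ by (P1). The edges of $H'$ are subsets of distinct edges of $H$, so $H'$ is locally sparse. Its independent sets are exactly the sets $J\not\ni v$ for which $J\cup\{v\}$ is independent in $H$. Therefore
\[
  Z_H=Z_{H-\{v\}}+\lambda Z_{H'} .
\]

By \eqref{eq:delete}, we have $F_H(w)-F_{H-\{v\}}(w)=w_v$. By (P1) and (P2), the only edges with more than one vertex in $S$ are the pairs $\{u,v\}$ with $u\in U$. So \eqref{eq:delete} also gives
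\begin{align*}
  F_H(w)-F_{H'}(w)
  &=w_v+\sum_{u\in U}w_u+\sum_{u\in U}w_uw_v+\sum_{e\ni v,\ |e|\geq3}w_{e\setminus\{v\}}\\
  &=L_v+w_v\Bigl(1+\sum_{u\in U}w_u\Bigr)
   \leq L_v+w_v(1+L_v)\leq L_v+1,
\end{align*}
where the last step uses $w_v\leq\exp(-1-L_v)$. The induction hypothesis and \eqref{eq:stationary} now yield
\[
  \frac{Z_H}{\exp F_H(w)}\geq\exp(-w_v)+\lambda\exp(-1-L_v)=\exp(-w_v)+w_v\geq1 .\qedhere
\]
\end{proof}

In the next two lemmas, $H=(V,E)$ is a locally sparse $(r+1)$-uniform hypergraph on $n\geq1$ vertices, and $I$ is its hard-core model. We first bound the generating function of the number of blocking edges.

\begin{lemma}\label{lem:block}
For every $v\in V$ and $0<s<1$, we have $\E\bigl[(1-s)^{B_v}\bigr]\leq2q_v^{(1-\lambda)s}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the indicator of $v\notin I$, and condition on a value of $J\defeq I\setminus N(v)$ with $v\notin J$. Call $u\in N(v)$ \emph{available} if $J\cup\{u\}$ is independent. By (P2), a subset of $N(v)$ can be added to $J$ exactly when all its vertices are available. So the available vertices belong to $I$ independently, each with probability $\lambda/(1+\lambda)$. By (P1), $B_v$ is then binomial with some number $Y=Y(J)$ of trials and success probability $\theta\defeq(\lambda/(1+\lambda))^r\leq\lambda$.

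Put $a\defeq(1-\lambda)s\in(0,1)$. Since $\log(1-\theta)\geq-\theta/(1-\theta)\geq-\theta/(1-\lambda)$, we have $1-s\theta\leq\exp(-s\theta)\leq(1-\theta)^a$. By Jensen's inequality,
\[
  \E\bigl[\xi(1-s)^{B_v}\bigr]
  =\E\bigl[\xi(1-s\theta)^Y\bigr]
  \leq\E\Bigl[\bigl(\xi(1-\theta)^Y\bigr)^a\Bigr]
  \leq\Bigl(\E\bigl[\xi(1-\theta)^Y\bigr]\Bigr)^a
  =q_v^a .
\]
The remaining event $v\in I$ contributes at most $\rho_v\leq q_v\leq q_v^a$, by \eqref{eq:q}.
\end{proof}

The upper bound on $Z_H$ is stated in terms of the function
\[
  g(y)\defeq y\left(2+\frac{r+\lambda}{r+1}\log\frac{\lambda}{y}\right),
\]
which is concave and increasing on $(0,\lambda]$.

\begin{lemma}\label{lem:upper}
We have $\log Z_H\leq n\,g(\rho)$.
\end{lemma}

\begin{proof}
Write $\Ent$ for Shannon entropy. By the definition of the hard-core model,
\[
  \log Z_H=\Ent(I)+\sum_{v\in V}\rho_v\log\lambda .
\]
Give the vertices distinct labels $\tau_v\in[0,1]$, and reveal whether they belong to $I$ in increasing order of label. Let $A_v$ be the event that no edge $e\ni v$ has $e\setminus\{v\}\subseteq\{u\in I:\tau_u<\tau_v\}$, and let $p_v(\tau)\defeq\P(A_v)$. This event is decided before $v$ is revealed, and it holds whenever $v\in I$. The binary entropy function satisfies $h(y)\leq y(1+\log(1/y))$. As conditioning on less information cannot decrease entropy, the chain rule gives
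\[
  \Ent(I)\leq\sum_{v\in V}\Ent\bigl(\mathbf 1_{v\in I}\mid\mathbf 1_{A_v}\bigr)
  =\sum_{v\in V}p_v(\tau)\,h\!\left(\frac{\rho_v}{p_v(\tau)}\right)
  \leq\sum_{v\in V}\rho_v\left(1+\log\frac{p_v(\tau)}{\rho_v}\right).
\]
Using $\rho_v=\lambda q_v$, we obtain
\begin{equation}\label{eq:chain}
  \log Z_H\leq\sum_{v\in V}\rho_v\bigl(1+\log p_v(\tau)-\log q_v\bigr).
\end{equation}

Now choose the labels uniformly from $[0,1]$, independently of each other and of $I$. Given $I$ and $\tau_v=t\in(0,1)$, the event $A_v$ has probability $(1-t^r)^{B_v}$, by (P1). Jensen's inequality and Lemma~\ref{lem:block} therefore show that
\[
  \E_\tau\log p_v(\tau)
  \leq\int_0^1\log\E\bigl[(1-t^r)^{B_v}\bigr]\,dt
  \leq\log2+\frac{1-\lambda}{r+1}\log q_v .
\]
Averaging \eqref{eq:chain} over $\tau$ and using the concavity of $g$, we conclude that
\[
  \log Z_H\leq\sum_{v\in V}\rho_v\left(1+\log2+\frac{r+\lambda}{r+1}\log\frac1{q_v}\right)
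  \leq\sum_{v\in V}g(\rho_v)\leq n\,g(\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may assume that $\eta<1$. Set
\[
  \lambda\defeq\eta,\qquad L\defeq\frac{\log d}{r},\qquad x\defeq\left(\frac Ld\right)^{1/r}.
\]
It suffices to show that $\rho>(1-\eta)x$. Below, $o(1)$ denotes a function of $r$, $\eta$ and $d$ alone that tends to $0$ as $d\to\infty$. We have $dx^r=L$ and $\log(1/x)=(1+o(1))L$, and we take $d$ large enough that $x\leq\lambda$.

Since $H$ has $nd/(r+1)$ edges, Lemma~\ref{lem:lower} with all weights equal to $x$ gives
\[
  \frac{\log Z_H}{n}\geq x\log\frac\lambda x-\frac{dx^{r+1}}{r+1}
  =\left(\frac r{r+1}+o(1)\right)xL .
\]
If $\rho\leq(1-\eta)x$, then Lemma~\ref{lem:upper} and the monotonicity of $g$ give
\[
  \frac{\log Z_H}{n}\leq g\bigl((1-\eta)x\bigr)
  =\left(\frac{(1-\eta)(r+\eta)}{r+1}+o(1)\right)xL .
\]
But $(1-\eta)(r+\eta)\leq r-\eta^2$, so the two estimates are incompatible once $d\geq d_*(r,\eta)$. Hence
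\[
  \alpha(H)\geq\rho n>(1-\eta)\,r^{-1/r}\left(\frac{\log d}{d}\right)^{1/r}n . \qquad\qed
\]

\section{Open problems and concluding remarks}\label{sec:remarks}

The proof bounds $\E|I|$ at $\lambda=\eta$. The derivative of $\E|I|$ with respect to $\log\lambda$ is the variance of $|I|$, so the bound persists at $\lambda=1$. Thus Theorem~\ref{thm:main} holds with $\alpha(H)$ replaced by the \emph{average} size of an independent set of $H$. For $r=1$, this is the bound of~\cite{DJPR18} with average degree in place of maximum degree.

Unlike the arguments in~\cite{DLMVY26,YZ26c}, ours supplies neither an efficient sampling procedure nor a lower bound on the probability of including a prescribed vertex. This leaves the following question.

\begin{ques}
Fix $r\geq2$. Does every locally sparse $(r+1)$-uniform hypergraph of maximum degree $\Delta\to\infty$ have a random independent set that contains each vertex with probability at least $(1-o(1))\,r^{-1/r}(\log\Delta/\Delta)^{1/r}$?
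\end{ques}

For $r=2$, a positive answer would follow from a coloring conjecture of Molloy, recorded in~\cite{DMV26b}. Theorem~\ref{thm:main} confirms the bound on the independence number that this conjecture predicts.

\end{document}
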